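\documentclass[10pt]{amsart}
\usepackage[paper=a4paper,text={138mm,203mm},centering]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\U{\mathcal{U}}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\Ker{\operatorname{Ker}}
\def\Hom{\operatorname{Hom}}
\def\sign{\operatorname{sign}}
\def\rhot{\rho^{(2)}}

\begin{document}

\title[Amenable signatures by matrix inversion]{Amenable signatures and knot concordance by matrix inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Cha's amenable $L^2$-signature obstructions to knot concordance, and of his theorem that they detect an infinite rank subgroup of $\F_n/\F_{n.5}$ on which the Cochran--Orr--Teichner signature obstructions vanish. Cancellation of invertible blocks in a chain complex replaces the $L^2$-dimension estimates. A direct cochain argument replaces the higher-order Blanchfield pairings. The obstruction to $(n.5)$-solvability is obtained without Cha's hypotheses on the meridian and on the coefficient ring.
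\end{abstract}

\maketitle

\section{Introduction}

In this paper we simplify the proofs of the main results of Cha \cite{Cha} on topological knot concordance. A knot $K$ in $S^3$ is \emph{slice} if it bounds a locally flat disk in the $4$-ball. The exterior of the disk is then bounded by the zero-surgery manifold $M(K)$. Cochran, Orr, and Teichner \cite{COT1} introduced approximations to such an exterior, called \emph{$(h)$-solutions}. The knots which admit one are called \emph{$(h)$-solvable}, and they form the terms of a filtration
\[
\cdots\subset\F_{n.5}\subset\F_n\subset\cdots\subset\F_{0.5}\subset\F_0
\]
of the concordance group. In \cite{COT1}, membership in $\F_{n.5}$ is obstructed by the Cheeger--Gromov invariants $\rhot(M(K),\phi)$ of homomorphisms $\phi$ to \emph{PTFA} groups, that is, groups having a finite subnormal series with torsion-free abelian quotients.

Building on his work with Orr \cite{CO}, Cha extended these obstructions to amenable groups in Strebel's class $D(R)$, which may have torsion. We prove his obstructions in the following form. Definitions are recalled in Sections \ref{sec:slice} and~\ref{sec:solv}.

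\begin{theorem}[{\cite[Theorem 1.2]{Cha}}]\label{thm:slice}
Let $G$ be an amenable group in $D(R)$ for some $R$. Then $\rhot(M(K),\phi)=0$ for every $\phi\colon\pi_1M(K)\to G$ which extends over the exterior of a slice disk for~$K$.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorems 1.3 and 3.2]{Cha}}]\label{thm:solv}
Let $G$ be a group in $D(R)$ for some $R$, whose derived subgroup $G^{(n+1)}$ is trivial. Then $\rhot(M(K),\phi)=0$ for every $\phi\colon\pi_1M(K)\to G$ which extends over an integral $(n.5)$-solution for~$K$.
\end{theorem}

In \cite{Cha} it is also assumed that $R$ is $\Q$ or $\Z_p$ and that the image of a meridian has infinite order. Our proof uses neither assumption.

Following \cite{Cha}, a knot $J$ is \emph{$(n)$-solvable with vanishing PTFA $L^2$-signature obstructions} if it has an $(n)$-solution such that $\rhot(M(J),\phi)=0$ whenever $\phi$ has PTFA target and extends over this solution. The next theorem shows that Theorem~\ref{thm:solv} detects more than the obstruction of~\cite{COT1}.

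\begin{theorem}[{\cite[Theorem 1.4]{Cha}}]\label{thm:examples}
For each $n\ge0$ there are knots $J^1,J^2,\ldots$ such that every linear combination $\#_i\,a_iJ^i$ is $(n)$-solvable with vanishing PTFA $L^2$-signature obstructions, and no nontrivial one is $(n.5)$-solvable.
\end{theorem}

Subsequent work relies on the original methods. The signature theorem for bordered $3$-manifolds in \cite{Cha2} uses the $L^2$-techniques of \cite{CO,Cha}, and the later infinite rank theorems in \cite{Kim,CK} quote the obstruction from \cite{Cha}. Our proof differs from the original in three places.

First, \cite{Cha} proves the obstructions by estimating $L^2$-dimensions of modules over the group von Neumann algebra. This involves L\"uck's dimension-flatness theorem, a universal coefficient spectral sequence, and Euler characteristic computations. We use instead that a matrix over $\Z G$ which augments to the identity is invertible over the algebra $\U G$ of affiliated operators. Cancelling such matrices shows that the second homology of a solution is \emph{free} over $\U G$, and that the lagrangian is half of a basis.

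Second, the hardest step of Theorem~\ref{thm:examples} is to show that certain curves survive in a solvable quotient. In \cite{Cha} this rests on modulo $p$ versions of the higher-order Blanchfield pairing and of theorems about it from \cite{Leidy,CHL}, applied to a tower of $4$-manifolds whose groups must be compared. We work in one $4$-manifold and use Lemma~\ref{lem:duality}, which involves no linking form.

Third, we treat all summands of a linear combination alike, so none has to be capped off in the independence argument. Trefoils and their cables then suffice as companions, and no realization theorem for signature functions is needed.

The overall strategy, including the final $p$-torsion quotient and the use of a cable to cancel the signature integral, is Cha's. Combining amenability with Strebel's condition is the idea of Cha and Orr, and Lemma~\ref{lem:admissible}(1) is a matrix form of \cite[Theorem 6.6]{CO}. We prove it by a F{\o}lner count of the kind used by Cheeger--Gromov \cite{CG2} and Elek \cite{Elek}. Lemma~\ref{lem:cancel} is a variant of a standard argument for Cohn localization \cite{Vogel,Levine}, and it lets $\U G$ play the part of the skew field in \cite{COT1}. The satellite cobordisms and the induction along the derived series come from \cite{COT2,CHL}, and the use of the Cheeger--Gromov bound from~\cite{CT}.

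No result of \cite{Cha} or \cite{CO} is assumed. Beyond standard topology, we quote the general facts in Section~\ref{sec:background}, Litherland's cabling formula, and the existence of $(0)$-solutions with fundamental group $\Z$ for knots of Arf invariant zero.

Sections \ref{sec:slice} and \ref{sec:solv} prove Theorems \ref{thm:slice} and~\ref{thm:solv}. Section~\ref{sec:examples} proves Theorem~\ref{thm:examples}, using a nontriviality statement established in Section~\ref{sec:nontrivial}.

Manifolds are compact, oriented, and topological. They have finite homotopy type, so their chain complexes may be replaced by finite free ones. Groups are countable, $R$ is a nonzero commutative ring with unity, and $\Z_p=\Z/p\Z$ with $p$ prime. Chain groups are right modules, and we suppress the involution in Poincar\'e duality.

\section{Amenable groups in Strebel's class and slice knots}\label{sec:slice}

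In this section we prove the cancellation lemma on which the paper rests, and deduce Theorem~\ref{thm:slice}.

\subsection{Coefficient rings and $\rho$-invariants}\label{sec:background}

If $\Gamma$ is PTFA and $F$ is a field, then $F\Gamma$ is an Ore domain, so it embeds in its skew field of fractions \cite[pp.~591--592, 611]{Passman}.

For any group $G$, the algebra $\U G$ of operators affiliated to the group von Neumann algebra is a ring with involution containing $\C G$. It has the following standard properties; see \cite[Chapter 8]{Lueck} and \cite[Section 5]{COT1}.
\begin{enumerate}
\item[(U1)] An $m\times m$ matrix over $\C G$ with dense image on $(\ell^2G)^m$ is invertible over $\U G$. One-sided inverses of square matrices over $\U G$ are two-sided. If $u^*u=0$ in $\U G$, then $u=0$.
\item[(U2)] A hermitian form on a finitely generated projective $\U G$-module has a real-valued $L^2$-signature, which is an isomorphism invariant and changes sign with the form. The $L^2$-signature $\sign^{(2)}_GW$ of a $4$-manifold $W$ over $G$ is that of its intersection form on $H_2(W;\U G)$.
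\end{enumerate}

We need three facts about the invariant $\rhot(M,\phi)$ of a closed $3$-manifold, which changes sign with the orientation. Let $\sigma_K$ be the Levine--Tristram signature function of a knot $K$. Write $\rho_d(K)$ for its average over the $d$th roots of unity, and $\rho_\infty(K)$ for its average over the circle. Note that $\rho_1(K)=\sigma_K(1)=0$.
\begin{enumerate}
\item[(R1)] For a $4$-manifold $W$ over $G$, the invariants $\rhot$ of the components of $\partial W$ add up to $\sign^{(2)}_GW-\sign W$ \cite[Section 5]{COT1}, \cite{CT}.
\item[(R2)] For fixed $M$, the numbers $|\rhot(M,\phi)|$ have a bound independent of $G$ and~$\phi$ \cite{CG1}.
\item[(R3)] If $\phi\colon\pi_1M(K)\to G$ has cyclic image of order $d$, where $d$ is $1$, a prime, or $\infty$, then $\rhot(M(K),\phi)=\rho_d(K)$ \cite[(2.3), Proposition 5.1]{COT2}, \cite[Corollary 4.3]{Friedl}.
\end{enumerate}

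\subsection{Inverting and cancelling matrices}

Denote augmentation by $\epsilon$. A group $G$ belongs to \emph{Strebel's class} $D(R)$ if every map $f$ of projective $RG$-modules for which $\epsilon(f)=f\otimes_{RG}R$ is injective is itself injective. By adding complements, one sees that it is enough to test free modules. We recall why the groups we need belong to this class.

\begin{lemma}[Strebel \cite{Strebel}]\label{lem:strebel}
Let $F=\Q$ or $\Z_p$. Suppose $G$ has a finite subnormal series in which each quotient is torsion-free abelian or, if $F=\Z_p$, a $\Z_p$-vector space. Then $G$ is in $D(F)$.
\end{lemma}

\begin{proof}
If $H\lhd G$ and $G/H$ are in $D(F)$, so is $G$: apply the definition to $f\otimes_{FH}F$ over $G/H$, and then to $f$ over $H$. Also, a group is in $D(F)$ if its finitely generated subgroups are, since an equation $f(v)=0$ involves finitely many basis elements and group elements. This leaves the cases $G=\langle t\rangle=\Z$, and $G=\langle t\rangle=\Z_p$ with $FG=F[t]/(t-1)^p$. Write a nonzero vector as $v=w(t-1)^k$ with $\epsilon(w)\ne0$, where $k<p$ in the second case. If $\epsilon(f)$ is injective, then $\epsilon(f(w))\ne0$, and so $f(v)=f(w)(t-1)^k\ne0$.
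\end{proof}

\begin{definition}
A ring $U$ with a homomorphism $\Z G\to U$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] every square matrix $A$ over $\Z G$ with $\epsilon(A)=I$ is invertible over $U$;
\item[(A2)] for $g\in G$ and $u\in U$, if $(g-1)^2u=0$ then $(g-1)u=0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:admissible}
The following rings are admissible:
\begin{enumerate}
\item $\U G$, for an amenable group $G$ in $D(R)$;
\item the skew field of fractions $\K$ of $F\Gamma$, for $\Gamma$ PTFA and $F=\Q$ or $\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be an $m\times m$ matrix with $\epsilon(A)=I$.

(1) By hypothesis $A$ is injective on $(RG)^m$. A nonzero kernel vector in $(\Z G)^m$, divided by the greatest common divisor of its coefficients, would remain nonzero in $(RG)^m$. So $A$ is injective on $(\Z G)^m$, and hence on $(\C G)^m$.

Let $Q$ be the orthogonal projection of $(\ell^2G)^m$ onto the orthogonal complement of the image of $A$. It commutes with right translations. Put $\tau=\sum_i\langle Qe_i,e_i\rangle=\sum_i\|Qe_i\|^2$, where $e_1,\dots,e_m$ is the standard basis of $(\C G)^m$. Let $S\subset G$ be a finite set containing the identity and the supports of the entries of $A$. For a finite set $\Phi\subset G$, the compression of $Q$ to $\C[S\Phi]^m$ has trace $\tau|S\Phi|$ and norm at most one. It kills the subspace $A(\C[\Phi]^m)$, which has dimension $m|\Phi|$. Therefore
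\[
\tau|S\Phi|\le m\bigl(|S\Phi|-|\Phi|\bigr).
\]
By F{\o}lner's criterion for amenability, $|\Phi|/|S\Phi|$ can be made arbitrarily close to one. Thus $\tau=0$, so $Q=0$, and (A1) follows from (U1).

For (A2), put $a=g-1$. Then $a^*=-g^{-1}a$. If $a^2u=0$, then $(au)^*(au)=0$, and so $au=0$.

(2) By Lemma~\ref{lem:strebel}, $A$ is injective on $(F\Gamma)^m$. Clearing denominators, we see that it is injective on $\K^m$, hence invertible. Condition (A2) holds in any skew field.
\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $U$ be admissible, and let $C$ be a finite free chain complex over $\Z G$ with $H_k(C\otimes_{\Z G}\Z)\cong\Z^{b_k}$ for all $k$. Then $C\otimes_{\Z G}U$ is chain homotopy equivalent to a complex whose $k$th term is $U^{b_k}$.
\end{lemma}

\begin{proof}
The homology of $C\otimes\Z$ is free. So after integral changes of basis we have $C_k=A_k\oplus B_k\oplus H_k$, where $H_k$ has rank $b_k$ and the block $A_{k+1}\to B_k$ of $\partial$ augments to the identity. Now tensor with $U$. These blocks become invertible, so $\partial$ is injective on $A_{k+1}$ and $C_k=A_k\oplus\partial A_{k+1}\oplus H_k$. The modules $A_k\oplus\partial A_{k+1}$ form a contractible subcomplex, and the quotient has the free terms~$H_k$.
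\end{proof}

\subsection{Proof of Theorem~\ref{thm:slice}}

Let $V$ be the slice disk exterior and $\mu$ a meridian circle. By Alexander duality $H_*(V,\mu;\Z)=0$, so $H_*(V,\mu;\U G)=0$ by Lemmas \ref{lem:admissible} and~\ref{lem:cancel}. With any coefficients $H_2(V)$ injects into $H_2(V,\mu)$. Hence both signatures of $V$ vanish, and (R1) gives the result. \qed

\section{Signatures of $(n.5)$-solutions}\label{sec:solv}

In this section we prove Theorem~\ref{thm:solv}. Throughout, $V$ is a connected $4$-manifold with boundary $M=M(K)$ such that $H_1(M)\to H_1(V)$ is an isomorphism. Since $H_1(V,M)=0$, duality shows that $H_3(V)\cong H^1(V,M)=0$ and that $H_2(V)\cong H^2(V,M)$ is free.

\begin{definition}[{\cite[Definition 3.1]{Cha}}]\label{def:solution}
Let $\pi=\pi_1V$, and let $\lambda_k$ be the intersection form on $H_2(V;\Z[\pi/\pi^{(k)}])$. We call $V$ an \emph{integral $(n)$-solution} for $K$ if $H_2(V)$ has rank $2r$ and there are classes $x_1,\dots,x_r,y_1,\dots,y_r$ in $H_2(V;\Z[\pi/\pi^{(n)}])$ with
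\[
\lambda_n(x_i,x_j)=0,\qquad\lambda_n(x_i,y_j)=\delta_{ij}.
\]
It is an \emph{integral $(n.5)$-solution} if moreover the $x_i$ lift to classes $\tilde x_i$ in $H_2(V;\Z[\pi/\pi^{(n+1)}])$ with $\lambda_{n+1}(\tilde x_i,\tilde x_j)=0$.
\end{definition}

The $(h)$-solutions of \cite{COT1} are integral $(h)$-solutions satisfying further spin and self-intersection conditions. The intersection matrix $\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$ of the $x_i,y_i$ is invertible. In particular, their images form a basis of $H_2(V)$.

\subsection{Homology relative to a meridian}

In the next two lemmas the space is equipped with a homomorphism from its fundamental group to $G$, and $\Z G\to U$ is admissible. The first applies to both $M$ and~$V$.

\begin{lemma}\label{lem:meridian}
Let $Y$ be a connected manifold with torsion-free integral homology, such that $H_1(Y)\cong\Z$ is generated by a circle $\mu$. Then $H_1(\mu;U)\to H_1(Y;U)$ is an isomorphism.
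\end{lemma}

\begin{proof}
The integral homology of $(Y,\mu)$ is free and vanishes in degrees $0$ and $1$. By Lemma~\ref{lem:cancel}, $H_0(Y,\mu;U)=H_1(Y,\mu;U)=0$. So our map is onto, and $H_0(\mu;U)\cong H_0(Y;U)$.

Cap product with a generator of $H^1(Y;\Z)$ gives compatible maps $H_1(-;U)\to H_0(-;U)$ for $\mu$ and $Y$. Let $g\in G$ be the image of $\mu$. For the circle, the cap product is up to sign the natural map
\[
\Ker\{g-1\colon U\to U\}\longrightarrow U/(g-1)U,
\]
which is injective by (A2). Hence $H_1(\mu;U)\to H_1(Y;U)$ is injective.
\end{proof}

\begin{lemma}\label{lem:basis}
Suppose $z_1,\dots,z_m\in H_2(V;\Z G)$ project to part of a basis of $H_2(V)\cong\Z^b$. Then their images in $H_2(V;U)$ are part of a basis with $b$ elements.
\end{lemma}

\begin{proof}
Let $\mu$ be a meridian. By Lemma~\ref{lem:meridian}, $H_2(V;U)=H_2(V,\mu;U)$. Form a complex $C$ from $C_*(V,\mu;\Z G)$ by adding $m$ generators of degree $3$ whose boundaries represent the $z_i$. The homology of $C\otimes\Z$ is $\Z^{b-m}$, concentrated in degree $2$. By Lemma~\ref{lem:cancel}, that of $C\otimes U$ is $U^{b-m}$, concentrated in degree $2$. The long exact sequence thus reduces to the split sequence
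\[
0\longrightarrow U^m\xrightarrow{\ (z_i)\ }H_2(V;U)\longrightarrow U^{b-m}\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:solv}}

Let $V$ be the given solution. The group $G$ is solvable, hence amenable, so $U=\U G$ is admissible. Since $G^{(n+1)}$ is trivial, the $\tilde x_i$ define classes in $H_2(V;\Z G)$. By Lemma~\ref{lem:basis} they extend to a basis of $H_2(V;U)$ in which the intersection form has a matrix
\[
\begin{pmatrix}0&B\\B^*&D\end{pmatrix}
\]
with $r\times r$ blocks. The adjoint of the form is the composition
\[
H_2(V;U)\longrightarrow H_2(V,M;U)\cong H^2(V;U)\longrightarrow\Hom_U(H_2(V;U),U).
\]
The first arrow is onto because $H_1(M;U)\to H_1(V;U)$ is an isomorphism, by Lemma~\ref{lem:meridian}. The last is onto because $H_2(V;U)=H_2(V,\mu;U)$ and, by Lemma~\ref{lem:cancel}, $C_*(V,\mu;U)$ is equivalent to a complex concentrated in degree~$2$.

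So the matrix is invertible. Then $B$ has a right inverse, and is invertible by (U1). As $\frac12\in U$, a change of basis turns the matrix into $\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$, which is congruent to its negative. Thus $\sign^{(2)}_GV=0$. The case of the trivial group gives $\sign V=0$, and (R1) completes the proof. \qed

\section{Examples and their signatures}\label{sec:examples}

In this section we construct the knots of Theorem~\ref{thm:examples}. Both of its assertions are proved with the same cobordism.

\subsection{Iterated satellites}

Let $\eta$ be a curve in the exterior of a knot $K$ which is unknotted in $S^3$. The satellite $K(\eta,L)$ is obtained by replacing a tubular neighborhood of $\eta$ with the exterior of a knot $L$, interchanging meridian and zero-framed longitude.

Fix $n$. For $0\le k<n$ choose a slice knot $K_k$ and such a curve $\eta_k$, with linking number zero, so that the Alexander module of $K_k$ is nonzero and generated by $\eta_k$. For instance, the stevedore knot is slice and has module $\Z[t^{\pm1}]/(2t^2-5t+2)$, and a curve representing a generator can be unknotted by changing its self-crossings. Put
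\[
P(L)=K_0(\eta_0,K_1(\eta_1,\dots,K_{n-1}(\eta_{n-1},L)\dots)),
\]
with $P(L)=L$ if $n=0$.

Let $c$ be a positive integer exceeding the sum of the bounds (R2) for the $M(K_k)$. Let $p_1,p_2,\ldots$ be distinct primes dividing none of the leading coefficients of the Alexander polynomials $\Delta_{K_k}$. Let $T$ be a trefoil and $T_p$ its $(p,1)$-cable, and define
\[
L_i=2^ic\,(T\mathbin{\#}-T_{p_i}),\qquad J^i=P(L_i),
\]
where the multiple denotes a connected sum. The following statement contains Theorem~\ref{thm:examples}, and also its more precise form \cite[Theorem 4.11]{Cha}.

\begin{theorem}\label{thm:precise}
Every linear combination $J=\#_i\,a_iJ^i$ is $(n)$-solvable with vanishing PTFA $L^2$-signature obstructions. If some $a_i$ is nonzero, then $J$ has no integral $(n.5)$-solution.
\end{theorem}

\begin{lemma}\label{lem:companions}
The knot $L_i$ has Arf invariant zero and satisfies $\rho_\infty(L_i)=0$, $|\rho_{p_i}(L_i)|\ge2^ic$, and $\rho_{p_j}(L_i)=0$ for $j\ne i$.
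\end{lemma}

\begin{proof}
The Arf invariant vanishes since $2^ic$ is even. Litherland's formula \cite{Litherland} gives $\sigma_{T_p}(\omega)=\sigma_T(\omega^p)$ away from the zeros of the Alexander polynomial, and in particular at roots of unity of prime order. The map $\omega\mapsto\omega^p$ preserves the measure on the circle, permutes the $q$th roots of unity for a prime $q\ne p$, and sends the $p$th roots to $1$. So $\rho_\infty(T_p)=\rho_\infty(T)$, $\rho_q(T_p)=\rho_q(T)$, and $\rho_p(T_p)=0$.

Finally, $\sigma_T(e^{\sqrt{-1}\theta})$ is zero for $|\theta|<\pi/3$, and has the constant value $\pm2$ for $\pi/3<|\theta|\le\pi$. The first arc contains $2\lfloor p/6\rfloor+1\le p/2$ of the $p$th roots of unity. Hence $|\rho_p(T)|\ge1$.
\end{proof}

Write $J=\#_{s=1}^N\,\varepsilon_sP(L_{i(s)})$, where $N=\sum_i|a_i|$ and $\varepsilon_s$ is the sign of $a_{i(s)}$. Put
\[
M_{s,k}=\varepsilon_sM(K_k)\quad(0\le k<n),\qquad M_{s,n}=\varepsilon_sM(L_{i(s)}).
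\]
The core of the surgery solid torus of $M_{s,k}$ is a meridian, denoted by $\mu_{s,k}$.

We assemble the standard cobordisms of \cite{COT2,CHL} into one $4$-manifold $E$. Start with $S^1\times D^3$ and $N$ parallel circles $S^1\times\{*_s\}$ in its boundary. Attach the products $M_{s,k}\times[0,1]$ in order of increasing $k$, by identifying the surgery solid torus in $M_{s,k}\times1$ with a tubular neighborhood of
\[
S^1\times\{*_s\}\quad\text{if }k=0,\qquad\eta_{k-1}\subset M_{s,k-1}\times1\quad\text{if }k>0.
\]
We use the framings of the satellite construction, so that each attachment performs that construction on the outer boundary. Now $S^1\times S^2$ is the zero-surgery manifold of the unknot, and a satellite operation along a meridian is a connected sum. Therefore
\[
\partial E=M(J)\sqcup\bigsqcup_{s,k}-M_{s,k}.
\]

\begin{lemma}\label{lem:E}
The manifold $E$ has the following properties.
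\begin{enumerate}
\item $H_1(E)\cong\Z$ is generated by a meridian of $J$, and by each $\mu_{s,0}$.
\item For any $\pi_1E\to G$ and admissible $\Z G\to U$, the map $\bigoplus H_2(M_{s,k};U)\to H_2(E;U)$ is onto.
\item The image of $\pi_1M_{s,k}$ lies in $(\pi_1E)^{(k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $H_1(\mu_{s,k})\to H_1(M_{s,k})$ is an isomorphism over $\Z$, and also over $U$ by Lemma~\ref{lem:meridian}. The Mayer--Vietoris sequences of the successive attachments then give (1) and (2). The group $\pi_1M_{s,k}$ is normally generated by $\mu_{s,k}$. For $k>0$ this curve is identified with $\eta_{k-1}$, which lies in the commutator subgroup of $\pi_1M_{s,k-1}$. So (3) follows by induction.
\end{proof}

Let $G$ be amenable and in $D(R)$, and let $\phi\colon\pi_1E\to G$. By (2), the intersection forms of $E$ over $\U G$ and over $\C$ are zero. Denoting restrictions of $\phi$ by $\phi$, we obtain from (R1)
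\begin{equation}\label{eq:sum}
\rhot(M(J),\phi)=\sum_{s=1}^N\sum_{k=0}^n\rhot(M_{s,k},\phi).
\end{equation}

\subsection{Vanishing of the PTFA obstructions}

This part follows \cite[Proposition 3.1, Example 3.3]{COT2}. A knot of Arf invariant zero has a $(0)$-solution with fundamental group $\Z$ \cite[Section 2]{COT2}. Cap off each $M_{s,n}\subset\partial E$ with such a solution $Y_s$, and each $M_{s,k}$ with $k<n$ with a slice disk exterior. The result $Y$ has boundary $M(J)$.

As before, $Y$ is built from $S^1\times D^3$ by attaching the caps along meridional solid tori. So $H_1(M(J))\cong H_1(Y)$ and $H_2(Y)=\bigoplus H_2(Y_s)$. Since $H_1(Y)$ is free and $w_2$ vanishes on each $H_2(Y_s)$, the manifold $Y$ is spin. The group $\pi_1Y_s$ is generated by $\mu_{s,n}$, so by Lemma~\ref{lem:E}(3), $Y_s$ lifts homeomorphically to the cover of $Y$ with fundamental group $(\pi_1Y)^{(n)}$. The lagrangians and duals of the $Y_s$ therefore lift with unchanged intersection and self-intersection numbers. Thus $Y$ is an $(n)$-solution.

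Let $\phi\colon\pi_1Y\to G$ with $G$ PTFA. Then $G$ is amenable and in $D(\Q)$, so \eqref{eq:sum} applies. The terms with $k<n$ vanish by Theorem~\ref{thm:slice}. The image of $\pi_1M_{s,n}$ is trivial or infinite cyclic, so the remaining terms vanish by (R3) and Lemma~\ref{lem:companions}. This proves the first assertion of Theorem~\ref{thm:precise}.

\subsection{Non-$(n.5)$-solvability}\label{sec:nonsolv}

Suppose that $N>0$ and that $J$ has an integral $(n.5)$-solution $V$. Put $W=E\cup_{M(J)}-V$ and $\pi=\pi_1W$. The rational derived series of $\pi$ is given by
\[
\pi^{[0]}=\pi,\qquad\pi^{[k+1]}=\Ker\{\pi^{[k]}\to H_1(\pi^{[k]};\Q)\}.
\]
Its successive quotients are torsion-free abelian. By Lemma~\ref{lem:E}(3), $\pi_1M_{s,k}$ maps into $\pi^{[k]}$. Fix $i\ge1$ and put $p=p_i$. The following is proved in Section~\ref{sec:nontrivial}.

\begin{theorem}\label{thm:nontrivial}
For all $s$ and $0\le k\le n$, the class of $\mu_{s,k}$ in $H_1(\pi^{[k]};F)$ is nonzero, both for $F=\Q$ and for $F=\Z_p$.
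\end{theorem}

Let $\phi$ be the projection of $\pi$ onto
\[
G=\pi/\Ker\{\pi^{[n]}\to H_1(\pi^{[n]};\Z_p)\}.
\]
Then $G^{(n+1)}$ is trivial, and $G$ is in $D(\Z_p)$ by Lemma~\ref{lem:strebel}. By Theorem~\ref{thm:solv}, the left side of \eqref{eq:sum} is zero.

The image of $\pi_1M_{s,n}$ lies in the abelian subgroup $H_1(\pi^{[n]};\Z_p)$ of $G$. It is thus generated by $\mu_{s,n}$, and has order $p$ by Theorem~\ref{thm:nontrivial}. By (R3) and Lemma~\ref{lem:companions}, the terms of \eqref{eq:sum} with $k=n$ add up to $\sum_ja_j\rho_p(L_j)=a_i\rho_p(L_i)$. The sum of the other terms has absolute value less than $Nc$. Hence $2^ic\,|a_i|<Nc$.

This holds for every $i\ge1$, so
\[
N=\sum_i|a_i|<N\sum_{i\ge1}2^{-i}=N.
\]
The contradiction proves the second assertion of Theorem~\ref{thm:precise}. \qed

\section{Nontriviality of the coefficient system}\label{sec:nontrivial}

It remains to prove Theorem~\ref{thm:nontrivial}. In \cite[Theorem 6.3]{CHL}, and in its modulo $p$ version in \cite{Cha}, the part of a higher-order Alexander module which dies in a $4$-manifold is shown to be isotropic for a Blanchfield pairing. We only need to know that the whole module cannot die, and this can be seen directly.

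\subsection{A duality lemma}

Let $\Gamma$ be PTFA and $F=\Q$ or $\Z_p$. Put $\Lambda=F\Gamma$, and let $\K$ be its skew field of fractions. By Lemmas \ref{lem:admissible}(2) and~\ref{lem:meridian}, for any knot $K$ and any $\pi_1M(K)\to\Gamma$,
\begin{equation}\label{eq:torsion}
H_1(M(K);\K)=0\quad\text{if the meridian is nontrivial in }\Gamma.
\end{equation}

\begin{lemma}\label{lem:duality}
Let $W$ be a $4$-manifold over $\Gamma$, and let $M=\pm M(K)$ be a component of $\partial W$. Suppose that:
\begin{enumerate}
\item the image of $\pi_1M$ in $\Gamma$ is an infinite cyclic group $\langle t\rangle$;
\item there are $z_1,\dots,z_m\in H_2(W;\Lambda)$, with intersection matrix invertible over $\Lambda$, which together with the image of $H_2(\partial W;\K)$ span $H_2(W;\K)$.
\end{enumerate}
If $H_1(M;\Lambda)\to H_1(W;\Lambda)$ is zero, then $H_1(M;\Lambda)=0$.
\end{lemma}

\begin{proof}
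Let $b\in H_1(M;\Lambda)$. It is the boundary of a class in $H_2(W,\partial W;\Lambda)$. The Poincar\'e dual $\beta\in H^2(W;\Lambda)$ of this class restricts, up to sign, to the dual of $b$ on $M$, and to zero on the other boundary components. The duals of the $z_j$ restrict to zero on $\partial W$. By (2) we may subtract a combination of them to arrange that $\beta(z_j)=0$ for all $j$. Over $\K$, the restriction of $\beta$ to $\partial W$ is zero by \eqref{eq:torsion}. So $\beta$ vanishes on $H_2(W;\K)$ by (2). Since $\Lambda\subset\K$, it vanishes on $H_2(W;\Lambda)$.

Now use singular chains, and represent $\beta$ by a cocycle. Since $F[t^{\pm1}]$ is a PID, the $1$-cycles form a free direct summand of $C_1(M;F[t^{\pm1}])$. The same holds over $\Lambda$, which is free over $F[t^{\pm1}]$. All these cycles bound in $W$. Hence there is a $\Lambda$-linear map $h\colon C_1(M;\Lambda)\to C_2(W;\Lambda)$ with $\partial hz=z$ for each cycle $z$. For any $x\in C_2(M;\Lambda)$, the chain $x-h\partial x$ is a cycle in $W$, and so
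\[
\beta(x)=(\beta h)(\partial x).
\]
Thus the restriction of $\beta$ to $M$ is a coboundary, and $b=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nontrivial}}

We return to the notation of Section~\ref{sec:nonsolv} and use induction on $k$. By Lemma~\ref{lem:E}(1), and since $H_1(M(J))\cong H_1(V)$, the group $H_1(W)\cong\Z$ is generated by $\mu_{s,0}$. This is the case $k=0$.

Assume the statement for some $k<n$. We apply Lemma~\ref{lem:duality} with $\Gamma=\pi/\pi^{[k+1]}$ and $M=M_{s,k}$. The image of $\pi_1M$ lies in the torsion-free abelian group $\pi^{[k]}/\pi^{[k+1]}$. So it is generated by $\mu_{s,k}$, which is nontrivial by the inductive hypothesis for $\Q$. This verifies~(1).

Since $\Gamma^{(n)}$ is trivial, the $x_j,y_j$ of Definition~\ref{def:solution} define classes in $H_2(V;\Z\Gamma)$. Their intersection matrix is invertible, and they span $H_2(V;\K)$ by Lemma~\ref{lem:basis}. The meridian of $J$ generates the quotient $H_1(W)$ of $\Gamma$, so $H_1(M(J);\K)=0$ by \eqref{eq:torsion}. By Mayer--Vietoris, $H_2(V;\K)\oplus H_2(E;\K)$ maps onto $H_2(W;\K)$. The second summand comes from $\partial W$ by Lemma~\ref{lem:E}(2). This verifies~(2).

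Let $\mathcal A$ be the Alexander module of $K_k$. It has a square presentation matrix with determinant $\Delta_{K_k}$. This symmetric polynomial is not a monomial, since $\mathcal A\ne0$ and $\Delta_{K_k}(1)=\pm1$. By the choice of $p$, it is therefore a nonunit in $F[t^{\pm1}]$. It follows that
\[
H_1(M;\Lambda)=(\mathcal A\otimes_\Z F)\otimes_{F[t^{\pm1}]}\Lambda
\]
is nonzero. This module is generated by $\eta_k$. By Lemma~\ref{lem:duality}, $\eta_k$ is nonzero in $H_1(W;\Lambda)=H_1(\pi^{[k+1]};F)$. Since $\eta_k$ is identified with $\mu_{s,k+1}$ in $W$, the induction is complete. \qed

\end{document}
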